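# A short proof of the Lazar–Mitrović velocity averaging theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazar and Mitrović proved strong compactness of velocity averages for equations of arbitrary anisotropic fractional order, with coefficients that may be discontinuous in space. Their proof builds a theory of velocity-dependent anisotropic H-measures. We prove the full theorem without H-measures or any variant of them. The proof applies one Hilbert-space inequality, obtained by contradiction, to the Fourier transform of the solution. It also gives a sharp bound on the loss of compactness when non-degeneracy fails.

## 1. Introduction

### The theorem

Fix real numbers $\alpha_1,\dots,\alpha_d>0$, a multi-index $\kappa$, and $2\le s<\infty$. Define $s'$ and $r\in(1,\infty]$ by $1/s+1/s'=1$ and $2/s+1/r=1$. Let $\partial_{x_k}^{\alpha_k}$ be the Fourier multiplier with symbol
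$$\sigma_k(\xi)=(2\pi i\xi_k)^{\alpha_k}=|2\pi\xi_k|^{\alpha_k}e^{i\pi\alpha_k\operatorname{sgn}(\xi_k)/2}.$$
Its adjoint $(-\partial_{x_k})^{\alpha_k}$ has symbol $\overline{\sigma_k}$. Let $W^{\alpha,s}$ be the space of $w\in L^s(\mathbb R^d)$ with $\partial_{x_k}^{\alpha_k}w\in L^s(\mathbb R^d)$ for all $k$, and let $W^{-\alpha,s'}$ be its dual.

Consider the equations
$$\sum_{k=1}^d\partial_{x_k}^{\alpha_k}\big(a_k(x,p)\,u_n(x,p)\big)=\partial_p^\kappa G_n(x,p),\qquad x\in\mathbb R^d,\ p\in\mathbb R^m. \tag{1}$$
As in [12], $u_n$ is a weak solution if
$$\sum_{k=1}^d\iint a_ku_n\,\overline{(-\partial_{x_k})^{\alpha_k}g}\;dx\,dp=(-1)^{|\kappa|}\int\big(G_n(\cdot,p),\overline{\partial_p^\kappa g(\cdot,p)}\big)\,dp \tag{2}$$
for all $g\in W^{|\kappa|,2}_c(\mathbb R^m;W^{\alpha,s})$. Here $(\cdot,\cdot)$ is the duality pairing. We write $a=(a_1,\dots,a_d)$, $\sigma=(\sigma_1,\dots,\sigma_d)$ and $z\cdot w=\sum_k z_kw_k$.

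**Theorem** (Lazar–Mitrović [12, Theorem 7]). *Let $u_n$ be weak solutions of (1), and assume the following.*

1. *$u_n\rightharpoonup0$ in $L^2(\mathbb R^m;L^s(\mathbb R^d))$, and $G_n\to0$ in $L^2(\mathbb R^m;W^{-\alpha,s'})$.*
2. *$a_k\in L^2(\mathbb R^m;C_b(\mathbb R^d))$ if $s=2$, and $a_k\in L^2(\mathbb R^m;L^r(\mathbb R^d))$ if $s>2$.*
3. *There is a set $Y$, equal to $\mathbb R^d$ if $s=2$ and of full measure in $\mathbb R^d$ if $s>2$, such that for every $x\in Y$ and every $\xi\neq0$,*
$$\sigma(\xi)\cdot a(x,p)\neq0\quad\text{for a.e. }p.$$

*Then, for every compactly supported $\rho\in L^2(\mathbb R^m)$,*
$$v_n:=\int\rho(p)\,u_n(\cdot,p)\,dp\longrightarrow0\quad\text{in }L^2_{\rm loc}(\mathbb R^d).$$

In [12], hypothesis 3 is stated for $\xi$ on a surface $\sum_k|\xi_k|^{l\alpha_k}=1$. This is equivalent: the dilation $\xi_k\mapsto t^{1/\alpha_k}\xi_k$ multiplies $\sigma$ by $t$, and every $\xi\ne0$ can be dilated onto that surface. The statement in [12] also assumes $u_n\rightharpoonup0$ in $L^2(\mathbb R^{m+d})$, which we do not need.

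### Earlier work

For coefficients independent of $x$, averaging lemmas go back to Agoshkov [1] and to Golse, Lions, Perthame and Sentis [10]. See [4] for the $L^p$ theory, and [17] for sources carrying a full space derivative.

Gérard [8, Theorem 2.5] proved the theorem for $s=2$ and equal integer orders. He used microlocal defect measures, introduced independently by Tartar [19] as H-measures. Panov [16] used parameter-dependent H-measures for conservation laws with discontinuous flux.

The proof of the general theorem in [12] has five stages:

- constructing anisotropic H-measures;
- extending them to objects depending on two velocity variables;
- representing those objects by densities with respect to a scalar measure;
- extending them to discontinuous test functions, and slicing the scalar measure;
- deriving a localisation principle and dividing by the regularised symbol.

Later work weakens the integrability assumptions [13, 14, 5] or allows degenerate diffusion [7]. It uses H-distributions or other microlocal defect functionals. The regularity estimates in [9, 6, 2] use other methods, but they need regularity of the coefficients in $x$ and a quantitative non-degeneracy condition, so they do not give the theorem. To my knowledge, every previous proof at this level of generality goes through a microlocal defect object.

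### What is new

The contribution is a direct proof that needs none of these five stages. It rests on three observations.

- Non-degeneracy implies an inequality in the velocity variable involving only finitely many smooth test functions (Lemma 2). No division by the symbol is needed.
- For $s>2$, the averaged equation survives multiplication of $a$ by any bounded measurable function of $(x,p)$ (Lemma 3). So we may take the coefficients bounded and work in $L^2$.
- Coefficients can be frozen on the sets where $a(x,\cdot)$ is close to $a(y,\cdot)$, whether or not $x$ is close to $y$. One argument then covers continuous and measurable coefficients (Section 5).

Apart from basic real and functional analysis, the only imported result is the Marcinkiewicz multiplier theorem, which [12] also uses. We need it only when $s>2$, and only for $d+1$ explicit symbols.

Several ideas are borrowed. Lemma 2 is modelled on Ehrling's lemma and on Tartar's proof of the quadratic theorem of compensated compactness [18]. Lemma 1(b), which we prove in full, is a case of the first commutation lemma [19]. The two interpolations in Lemma 3 are familiar from [3] and from Murat's lemma [15]. Freezing coefficients is classical, and is used for velocity averages in [6].

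Sections 2–5 contain the complete proof. Section 6 gives a by-product.

## 2. Notation and multipliers

Fix $\rho$ and an open ball $V\subset\mathbb R^m$ containing its support. From now on $p$ ranges over $V$. Put
$$H=L^2(V),\qquad \langle f\rangle=\int_Vf\,dp.$$
We write $\|\cdot\|_H$ for the norm of $H$ or $H^d$, and $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^d)$. A hat denotes the Fourier transform in $x$. The letter $\chi$ always denotes a real function in $C_c^\infty(\mathbb R^d)$.

Set
$$\Lambda=1+\sum_{k=1}^d|\sigma_k|,\qquad \psi_0=\frac1\Lambda,\qquad \psi=(\psi_1,\dots,\psi_d)=\frac{\sigma}{\Lambda}.$$
Then $|\psi|\le1$, and $\Lambda(\xi)\to\infty$ as $|\xi|\to\infty$. Let $R_k$ be the Fourier multiplier with symbol $\psi_k$.

**Lemma 1.**

(a) *$R_0,\dots,R_d$ are bounded on $L^q(\mathbb R^d)$ for $1<q<\infty$.*

(b) *If $w_n\rightharpoonup0$ in $L^2(\mathbb R^d)$, then $R_k(\chi w_n)-\chi R_kw_n\to0$ in $L^2(\mathbb R^d)$ for $1\le k\le d$.*

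*Proof.* (a) We use the Marcinkiewicz theorem in the following form [11, Corollary 5.2.5]. Suppose $M$ is $C^d$ off the coordinate hyperplanes, and $\xi^\lambda\partial^\lambda M$ is bounded there for all multi-indices with $0\le|\lambda|\le d$. Then $M$ is an $L^q$ multiplier for $1<q<\infty$.

In each open orthant, $|\psi_j|$ is a constant multiple of $\psi_j$, and
$$\xi_j\partial_j\psi_k=\alpha_j(\delta_{jk}-|\psi_j|)\,\psi_k\qquad(1\le j\le d,\ 0\le k\le d).$$
Hence, in each orthant, $\xi^\lambda\partial^\lambda\psi_k$ is a polynomial in $\psi_0,\dots,\psi_d$, and so is bounded.

(b) Fix $\eta\in\mathbb R^d$. Since $\sigma_k(\xi-\eta)/\sigma_k(\xi)\to1$ as $|\xi_k|\to\infty$, for every $\delta>0$ we have
$$|\sigma_k(\xi-\eta)-\sigma_k(\xi)|\le\delta|\sigma_k(\xi)|+C_{\delta,\eta}.$$
So translation by $\eta$ changes both $\sigma$ and $\Lambda$ by $o(\Lambda(\xi))$, and therefore
$$\psi(\xi)-\psi(\xi-\eta)\to0\quad\text{as }|\xi|\to\infty. \tag{3}$$

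The Fourier transform of $R_k(\chi w_n)-\chi R_kw_n$ is
$$F_n(\xi)=\int\hat\chi(\eta)\,\big(\psi_k(\xi)-\psi_k(\xi-\eta)\big)\,\hat w_n(\xi-\eta)\,d\eta.$$
These functions are uniformly bounded by Cauchy–Schwarz, and tend to $0$ pointwise by weak convergence. Thus $F_n\to0$ in $L^2(|\xi|\le L)$ for every $L$. By Minkowski's inequality,
$$\|F_n\|_{L^2(|\xi|>L)}\le\|w_n\|_2\int|\hat\chi(\eta)|\sup_{|\xi|>L}|\psi_k(\xi)-\psi_k(\xi-\eta)|\,d\eta.$$
By (3) and dominated convergence, this tends to $0$ as $L\to\infty$, uniformly in $n$. ∎

## 3. An inequality in the velocity variable

Fix a sequence $\phi_j\in C_c^\infty(V)$, with $|\phi_j|\le1$, that is dense in the unit ball of $C_0(V)$.

**Lemma 2.** *Let $\beta\in H^d$ be such that, for each $\xi\ne0$, we have $\sigma(\xi)\cdot\beta\neq0$ a.e. in $V$. For every $\varepsilon>0$ there is an integer $N$ such that*
$$|\langle\rho f\rangle|^2\le\varepsilon\|f\|_H^2+N\sum_{j=1}^N\big|\psi(\xi)\cdot\langle\phi_j\beta f\rangle\big|^2\qquad\text{for all }f\in H,\ |\xi|\ge N. \tag{4}$$

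*Proof.* Otherwise, for each $N$, (4) fails for some $f_N$ with $\|f_N\|_H=1$ and some $\xi^N$ with $|\xi^N|\ge N$. Along a subsequence, $f_N\rightharpoonup f$ in $H$ and $\psi(\xi^N)\to z$. Since $\Lambda(\xi^N)\to\infty$, we have $\sum_k|z_k|=1$.

Each $\sigma_k$ depends only on $\xi_k$, and its range is a union of two closed rays. So the range of $\sigma$ is a closed cone, and $z=\sigma(\zeta)$ for some $\zeta\neq0$.

We have $|\langle\rho f_N\rangle|\le\|\rho\|_H$. The failure of (4) therefore gives, in the limit,
$$|\langle\rho f\rangle|^2\ge\varepsilon,\qquad\big\langle\phi_j\,(\sigma(\zeta)\cdot\beta)\,f\big\rangle=0\quad\text{for all }j.$$
By the second relation, the integrable function $(\sigma(\zeta)\cdot\beta)f$ vanishes a.e. Hence $f=0$, contradicting the first relation. ∎

## 4. The averaged equation

Let $X$ be the space of measurable $c:\mathbb R^d\times V\to\mathbb C^d$ with
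$$\|c\|_X^2=\int_V\|c(\cdot,p)\|_r^2\,dp<\infty.$$
Thus $a\in X$. For $c\in X$ define
$$T_nc=\sum_{k=1}^dR_k\langle c_ku_n\rangle.$$
Since $1/r+1/s=1/s'$, Lemma 1(a) and the inequalities of Minkowski and Hölder give
$$\|T_nc\|_{s'}\le C\int_V\|c(\cdot,p)\|_r\,\|u_n(\cdot,p)\|_s\,dp\le C'\|c\|_X, \tag{5}$$
uniformly in $n$. Put
$$b=a\quad\text{if }s=2,\qquad\qquad b=\frac{a}{1+|a|}\quad\text{if }s>2.$$

**Lemma 3.** *For all $\chi$ and all $\phi\in C_c^\infty(V)$, we have $T_n(\chi\phi b)\to0$ in $L^2(\mathbb R^d)$.*

*Proof.* **Step 1: testing the equation.** Let $w$ be a Schwartz function, and take $g=\overline{\phi(p)}\,R_0w(x)$ in (2). We have $(-\partial_{x_k})^{\alpha_k}R_0w=R_k^*w$, and $\|R_0w\|_{W^{\alpha,s}}\le C\|w\|_s$ by Lemma 1(a). Hence
$$\Big|\int T_n(\phi a)\,\bar w\,dx\Big|\le C\,\|\partial^\kappa\phi\|_H\,\|G_n\|_{L^2(\mathbb R^m;W^{-\alpha,s'})}\,\|w\|_s.$$
So $T_n(\phi a)\to0$ in $L^{s'}$.

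**Step 2: inserting $\chi$.** We claim that, for every $c\in X$,
$$T_n(\chi c)-\chi\,T_nc\to0\quad\text{in }L^{s'}. \tag{6}$$
For $s=2$ this is Lemma 1(b) with $w_n=\langle c_ku_n\rangle$.

For $s>2$ we have $r<\infty$, so bounded functions with bounded support are dense in $X$. By (5), it suffices to treat such $c$. Then the functions $\langle c_ku_n\rangle$ are supported in a fixed ball and tend weakly to $0$ in $L^s$, hence in $L^q$ for all $1<q\le s$. By Lemma 1, the difference in (6) tends to $0$ in $L^2$ and is bounded in $L^q$ for any fixed $q\in(1,s')$. Since $q<s'<2$, Hölder's inequality gives (6).

Taking $c=\phi a$, we obtain $T_n(\chi\phi a)\to0$ in $L^{s'}$. This proves the lemma for $s=2$.

**Step 3: dividing by $1+|a|$, for $s>2$.** Let $\Theta$ be the vector space of bounded measurable functions $\theta$ on $\mathbb R^d\times V$ for which $T_n(\theta a)\to0$ in $L^{s'}$.

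If $\theta_i\to\theta$ boundedly and a.e., then $\theta_ia\to\theta a$ in $X$ by dominated convergence. By (5), $\Theta$ is therefore closed under bounded a.e. convergence. It contains all products $\chi\phi$ by Step 2. Hence it contains $C_c(\mathbb R^d\times V)$, by Stone–Weierstrass, and then every bounded measurable function, by cutting off and mollifying.

Taking $\theta=\chi\phi/(1+|a|)$ gives $T_n(\chi\phi b)\to0$ in $L^{s'}$. Since $b$ and $V$ are bounded, Lemma 1(a) shows that $T_n(\chi\phi b)$ is also bounded in $L^s$. The inequality $\|w\|_2^2\le\|w\|_s\|w\|_{s'}$ finishes the proof. ∎

## 5. Proof of the theorem

Regard $b$ as a map $x\mapsto b(x)=b(x,\cdot)\in H^d$. This map is bounded. If $s=2$ it is continuous, by dominated convergence. If $s>2$ we use a Borel representative of $a$; by Fubini's theorem this changes $Y$ only by a null set.

Put $e_n(x)=\|u_n(x,\cdot)\|_H^2$. By Minkowski's inequality, $e_n$ is bounded in $L^{s/2}$. Also $|v_n|^2\le\|\rho\|_H^2\,e_n$. So every subsequence has a further subsequence along which
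$$e_n\,dx\to\mu,\qquad|v_n|^2\,dx\to\nu \tag{7}$$
against test functions in $C_c(\mathbb R^d)$. Here $\mu$ and $\nu$ are nonnegative Radon measures on $\mathbb R^d$, with $\nu\le\|\rho\|_H^2\,\mu$. It suffices to show that $\nu=0$.

If $s>2$, then $e_n$ also converges weakly in $L^{s/2}$, so $\mu$ is absolutely continuous. In both cases, therefore, $\mathbb R^d\setminus Y$ is null for $\mu$, and hence for $\nu$.

**Freezing.** Fix $\varepsilon>0$ and $y\in Y$. Lemma 2 applies to $\beta=b(y)$ and gives an integer $N=N_y$. Use (4) with $f=\widehat{\chi u_n}(\xi,\cdot)$. For this $f$,
$$\langle\rho f\rangle=\widehat{\chi v_n}(\xi),\qquad \psi(\xi)\cdot\langle\phi_j\beta f\rangle=\widehat{T_n(\chi\phi_j\beta)}(\xi).$$
Integrating over $|\xi|\ge N$ and using Plancherel's theorem, we get
$$\int\chi^2|v_n|^2\,dx\le\int_{|\xi|<N}|\widehat{\chi v_n}|^2\,d\xi+\varepsilon\int\chi^2e_n\,dx+N\sum_{j=1}^N\|T_n(\chi\phi_j\beta)\|_2^2. \tag{8}$$

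Since $v_n\rightharpoonup0$ in $L^s$, the functions $\widehat{\chi v_n}$ are uniformly bounded and tend to $0$ pointwise. So the first term on the right tends to $0$.

For the last term, write
$$T_n(\chi\phi_j\beta)=T_n(\chi\phi_jb)+T_n\big(\chi\phi_j(\beta-b)\big).$$
The first summand tends to $0$ in $L^2$ by Lemma 3. For the second, recall that $|\psi|\le1$ and $|\phi_j|\le1$. Plancherel's theorem and Cauchy–Schwarz give
$$\big\|T_n\big(\chi\phi_j(\beta-b)\big)\big\|_2^2\le\int\chi(x)^2\,\|b(x)-b(y)\|_H^2\;e_n(x)\,dx.$$
The factor multiplying $e_n$ lies in $C_c(\mathbb R^d)$ if $s=2$, and in $L^r=(L^{s/2})'$ if $s>2$. So we may let $n\to\infty$ in (8):
$$\int\chi^2\,d\nu\le\int\chi^2\Big(\varepsilon+N_y^2\,\|b(x)-b(y)\|_H^2\Big)\,d\mu(x).$$
Every nonnegative function in $C_c(\mathbb R^d)$ is a uniform limit of functions $\chi^2$ supported in a fixed compact set. Hence, as measures,
$$\nu\le\Big(\varepsilon+N_y^2\,\|b(\cdot)-b(y)\|_H^2\Big)\,\mu. \tag{9}$$

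**Covering.** Let $B_y\subset H^d$ be the open ball with centre $b(y)$ and radius $\sqrt\varepsilon/N_y$. By (9), $\nu\le2\varepsilon\mu$ on the Borel set $b^{-1}(B_y)$.

The balls $B_y$, $y\in Y$, cover $b(Y)$. Since $H^d$ is separable, countably many of them do. Their preimages cover $Y$, whose complement is $\nu$-null. Thus $\nu\le2\varepsilon\mu$ on $\mathbb R^d$. Since $\varepsilon$ is arbitrary, $\nu=0$. ∎

## 6. A sharp bound without non-degeneracy

The same proof measures how much compactness can be lost when hypothesis 3 fails. Put
$$\gamma(x)=\sup_{\xi\ne0}\int_{\{p\,:\,\sigma(\xi)\cdot a(x,p)=0\}}|\rho(p)|^2\,dp.$$

**Proposition.** *Let $u_n$ be weak solutions of (1) satisfying hypotheses 1 and 2, and let $\mu,\nu$ be as in (7). Then*
$$\frac{d\nu}{d\mu}\le\gamma\qquad\mu\text{-a.e.}$$

*Proof.* For any $y$, inequality (4) holds with $\beta=b(y)$ and a suitable $N$, provided $\varepsilon>\gamma(y)$. Indeed, the limit $f$ in the proof of Lemma 2 has $\|f\|_H\le1$ and vanishes wherever $\sigma(\zeta)\cdot\beta\ne0$. So $|\langle\rho f\rangle|^2\le\gamma(y)<\varepsilon$, which is again a contradiction. Consequently (9) holds whenever $\varepsilon>\gamma(y)$.

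Fix a rational $t>0$. For each $y$ with $\gamma(y)<t$, choose $\varepsilon\in(\gamma(y),t)$. By (9), $\nu\le t\mu$ on the preimage under $b$ of an open ball about $b(y)$. Countably many such preimages cover $\{\gamma<t\}$, so $d\nu/d\mu\le t$ at $\mu$-a.e. point of that set. Now let $t$ run over the positive rationals. ∎

The bound is sharp already for $s=2$, $\kappa=0$ and $a=a(p)\in L^2\cap L^\infty$. Given $\zeta\ne0$, put $Z=\{p:\sigma(\zeta)\cdot a(p)=0\}$ and $\xi^n=(n^{1/\alpha_k}\zeta_k)_{k=1}^d$. Let
$$u_n(x,p)=\chi(x)\,e^{2\pi i\xi^n\cdot x}\,\overline{\rho(p)}\,\mathbf 1_Z(p),$$
and define $G_n$ by (1). Then $u_n\rightharpoonup0$. Since $\psi(\xi^n)\cdot a=0$ on $Z$, (3) and dominated convergence give
$$\|G_n\|_{L^2(\mathbb R^m;W^{-\alpha,2})}^2\le C\int|\psi(\xi^n+\eta)-\psi(\xi^n)|^2\,|\hat\chi(\eta)|^2\,d\eta\to0.$$
Finally, $|v_n|^2=\big(\int_Z|\rho|^2\big)\,e_n$, so $d\nu/d\mu=\int_Z|\rho|^2$. The supremum of this over $\zeta$ is $\gamma$.
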